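\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Exact Sum Rules for Tri-Bimaximal Mixing Corrected by a\\
$\mu$--$\tau$ Antisymmetric Type II Seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly the neutrino mass matrix formed by a tri-bimaximal (TBM) type I
seesaw term and an arbitrary real $\mu$--$\tau$ antisymmetric type II term. The
type II textures are labeled by one number $n$. The two proposed by Borah are
$n=2$ and $n=-1$; they give trimaximal mixing, which the JUNO solar angle
disfavors. For every $n$ we derive a mass-independent sum rule for the mixing
parameters and a formula for the absolute masses, and we show that the observed
angles force normal ordering. With two right handed neutrinos and $n=4$, three
real parameters fixed by $\theta_{13}$ and the two mass splittings give
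$\sin^2\theta_{12}=0.3036$, $\sin^2\theta_{23}=0.544$, $\delta=\pi$ and
$\sum_i m_i=59.9$ meV. All six oscillation parameters then lie within $1\sigma$
of a December 2026 global fit, and the same holds for $n=5$. We obtain both
textures from an $S_4$ flavor symmetry and extend the solution to a free Dirac
phase.
\end{abstract}
\maketitle

\section{Introduction}
Small Majorana neutrino masses can arise from heavy singlet fermions (type I
seesaw \cite{ti}), from a heavy scalar triplet (type II seesaw \cite{tii}), or
from both. The flavor structure of these contributions is now tightly
constrained, in particular by the JUNO result
$\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{juno}. A global fit including it
\cite{fit} finds, for normal ordering,
\begin{align}
\Delta m^2_{21}&=(7.42\pm0.07)\times10^{-5}\,{\rm eV}^2, &
\Delta m^2_{31}&=2.506^{+0.016}_{-0.014}\times10^{-3}\,{\rm eV}^2,\nonumber\\
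\sin^2\theta_{12}&=0.3033^{+0.0057}_{-0.0056}, &
\sin^2\theta_{13}&=0.02212^{+0.00054}_{-0.00055},\nonumber\\
\sin^2\theta_{23}&=0.546^{+0.017}_{-0.024}, &
\delta/\pi&=1.08^{+0.12}_{-0.11}.
\label{data}
\end{align}
Inverted ordering is disfavored at $3.8\sigma$ (see also \cite{bari}). We will
also use the $3\sigma$ ranges $0.02046$--$0.02376$ for $\sin^2\theta_{13}$ and
$0.440$--$0.587$ for $\sin^2\theta_{23}$, and the $2\sigma$ range
$0.2922$--$0.3149$ for $\sin^2\theta_{12}$.

These angles remain close to those of TBM mixing \cite{hps}, whose columns are
\begin{equation}
v_1=\frac{(2,-1,-1)^T}{\sqrt6},\qquad v_2=\frac{(1,1,1)^T}{\sqrt3},\qquad
v_3=\frac{(0,1,-1)^T}{\sqrt2}.
\end{equation}
One seesaw mechanism may therefore supply the leading pattern and the other its
correction \cite{rodejohann}. Borah \cite{borah} added a real one-parameter type
II term to a TBM type I term. With four real parameters he found one marginally
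viable case, with inverted ordering. Later papers made the correction complex and
considered other leading patterns \cite{borah2}. As we recall below, the two
textures of \cite{borah} give exactly the trimaximal patterns TM$_2$ and TM$_1$
\cite{tm}, in which $v_2$ or $v_1$ remains a column of the mixing matrix. They
predict $\sin^2\theta_{12}=0.341$ and $0.318$. Kang and Kumar \cite{kang} have
compared the four minimal modifications of TBM mixing with the new JUNO result.
TM$_2$ is strongly disfavored and TM$_1$ is in tension with it, while the two
that preserve a row leave $\theta_{12}$ free and put $\delta$ near $\pm90^\circ$.
The three-parameter Littlest Seesaw \cite{ls} is also of TM$_1$ type. Its modular
generalizations \cite{shang} have other solar sum rules, with a massless neutrino
and a fitted CP phase.

Here we keep the framework of \cite{borah} and solve it for every real type II
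term that is odd under $\mu\leftrightarrow\tau$. The ingredients have precedents.
Antisymmetry under $\mu\leftrightarrow\tau$ was studied in \cite{grimus} and
combined with TBM mixing by Morisi, Patel and Peinado \cite{mpp}. Ma and Wegman
\cite{ma} analyzed Higgs triplet corrections in the TBM basis, and Ishimori and
Ma \cite{ishimori} treated the case in which the $(1,3)$ entry vanishes in that
basis. In our case the $(1,2)$ entry vanishes; this is one of the three TBM
conditions discussed by Abbas and Smirnov \cite{abbas}. Corrections in the TBM
basis were treated perturbatively in \cite{br}. To our knowledge the exact
relations (\ref{rule}) and (\ref{ratio}), the ordering they imply, and the
three-parameter mass matrices with $n=4,5$ are new.

Section \ref{seesaw} defines the two seesaw terms and section \ref{dev}
diagonalizes their sum. Section \ref{flav} derives the new textures from a
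symmetry. The comparison with data is in section \ref{num}, and section
\ref{conc} collects the conclusions.

\section{Seesaw Mechanism: Type I and Type II}
\label{seesaw}
In the basis of diagonal charged leptons we write $m_{LL}=m^I_{LL}+m^{II}_{LL}$.
The type I term $-m_{LR}M_{RR}^{-1}m_{LR}^T$ is taken to be of TBM form,
\begin{equation}
m^I_{LL}=\begin{pmatrix}x&y&y\\y&x+z&y-z\\y&y-z&x+z\end{pmatrix}
=a\,v_1v_1^T+b\,v_2v_2^T+c\,v_3v_3^T,
\label{typeI}
\end{equation}
with $a=x-y$, $b=x+2y$ and $c=x-y+2z$. If there are only two right handed
neutrinos, coupled along $v_2$ and $v_3$ as in constrained sequential dominance
\cite{csd}, then $a=0$.

The type II term is proportional to the vacuum expectation value (vev) $v_L$ of
the triplet $\Delta$. The most general such term that changes sign under
$\mu\leftrightarrow\tau$ is
\begin{equation}
m^{II}_{LL}=w\begin{pmatrix}0&n&-n\\n&-2&0\\-n&0&2\end{pmatrix},
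\label{typeII}
\end{equation}
where the limit $n\to\infty$ at fixed $nw$ is included. It corresponds to the
operator $(l_\mu-l_\tau)(n\,l_e-l_\mu-l_\tau)\Delta$. Up to the normalization of
$w$, the abelian texture of \cite{borah} is $n=2$. The $A_4$ texture, used in the
numerical work there, is $n=-1$.

\section{Deviations from TBM mixing}
\label{dev}
In the basis $(v_1,v_2,v_3)$ the full mass matrix is
\begin{equation}
M=\begin{pmatrix}a&0&p\\0&b&q\\p&q&c\end{pmatrix},\qquad
p=\frac{2(n+1)}{\sqrt3}\,w,\qquad q=\sqrt{\frac23}\,(n-2)\,w,
\label{M}
\end{equation}
and we set $t=q/p=(n-2)/[\sqrt2(n+1)]$. For $n=-1$ the vector $v_1$ decouples,
and for $n=2$ the vector $v_2$ does. Thus, even for complex $x,y,z,w$,
\begin{equation}
s_{12}^2=1-\frac{2}{3c_{13}^2}\quad(n=-1),\qquad
s_{12}^2=\frac{1}{3c_{13}^2}\quad(n=2),
\label{tm}
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. These are the
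TM$_1$ and TM$_2$ relations. For any other $n$ the solar block receives an
off-diagonal entry of order $pq/c$, which can lower $\theta_{12}$.

As in \cite{borah}, we take $a,b,c,w$ and $n$ real. One phase can be added at no
cost by the replacement $c\to ce^{2i\psi}$, $w\to we^{i\psi}$, so that
\begin{equation}
m_{LL}=WMW^T,\qquad W=(v_1,\,v_2,\,e^{i\psi}v_3).
\end{equation}
The real matrices are $\psi=0,\pi$.

\subsection{Mixing parameters}
Let $M=V\,{\rm diag}(\lambda_1,\lambda_2,\lambda_3)V^T$ with $V$ real orthogonal.
The masses are $m_i=|\lambda_i|$ with $m_1<m_2$, and we choose the overall sign
so that $\lambda_3>0$. The mixing matrix is $U=WV$, up to Majorana phases and a
convention for the sign of $\psi$. Denote the rows of $V$ by $\bm P/\sqrt3$,
$\bm Q/\sqrt3$ and $\bm h$, and define $\bm e,\bm f$ by
\begin{equation}
\bm P=\sqrt2\,\bm e-\bm f,\qquad \bm Q=\bm e+\sqrt2\,\bm f .
\end{equation}
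Then $\bm e,\bm f,\bm h$ are orthonormal. The electron row of $U$ is $\bm e$, and
the $\mu$ and $\tau$ rows are $(\bm f\pm e^{i\psi}\bm h)/\sqrt2$.

The column signs can be chosen so that
$\bm e=(c_{12}c_{13},s_{12}c_{13},s_{13})$. The plane orthogonal to $\bm e$ is
spanned by $\bm g_1=(-s_{12},c_{12},0)$ and
$\bm g_2=(-c_{12}s_{13},-s_{12}s_{13},c_{13})$. After absorbing the sign of
$\bm h$ in $\psi$, there is an angle $\chi$ such that
\begin{equation}
\bm f=\cos\chi\,\bm g_1-\sin\chi\,\bm g_2,\qquad
\bm h=\sin\chi\,\bm g_1+\cos\chi\,\bm g_2 .
\end{equation}
TBM mixing has $\chi=0$. Throughout we work on the branch $|\chi|<\pi/4$, which
contains the small corrections to TBM mixing.

In the standard parametrization with its first row made real, the $\mu$ row is
$c_{23}\,\bm g_1+s_{23}e^{i\delta}\bm g_2$. Ours has the coefficients
$(\cos\chi+e^{i\psi}\sin\chi)/\sqrt2$ and $(-\sin\chi+e^{i\psi}\cos\chi)/\sqrt2$.
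Comparing their moduli and relative phase gives
\begin{equation}
\cos2\theta_{23}=\sin2\chi\cos\psi,\qquad
\sin2\theta_{23}\,e^{i\delta}=\cos2\chi\cos\psi+i\sin\psi,
\label{psi}
\end{equation}
and hence
\begin{equation}
\cot2\theta_{23}=\tan2\chi\,\cos\delta .
\label{chi}
\end{equation}
So $\chi$ is an observable when $\cos\delta\ne0$. For $\psi=\pi$ we have
$\delta=\pi$ and $\theta_{23}=\pi/4+\chi$. The masses, $\theta_{12}$ and
$\theta_{13}$ do not depend on $\psi$.

With $A=\sqrt2c_{13}-s_{13}\sin\chi$ and $B=c_{13}+\sqrt2s_{13}\sin\chi$, the
components of $\bm P$ and $\bm Q$ are
\begin{align}
P_1&=Ac_{12}+s_{12}\cos\chi, & Q_1&=Bc_{12}-\sqrt2s_{12}\cos\chi,\nonumber\\
P_2&=As_{12}-c_{12}\cos\chi, & Q_2&=Bs_{12}+\sqrt2c_{12}\cos\chi,\nonumber\\
P_3&=\sqrt2s_{13}+c_{13}\sin\chi, & Q_3&=s_{13}-\sqrt2c_{13}\sin\chi .
\label{PQ}
\end{align}

\subsection{Sum rules and mass ordering}
For any vector $r$, passing to the eigenbasis of $M$ gives
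\begin{equation}
\det(r,Mr,M^2r)=\det V\,\prod_i(V^Tr)_i\,\prod_{i<j}(\lambda_j-\lambda_i).
\end{equation}
By (\ref{M}) the left side is $-p^2q$ for $r=(1,0,0)^T$ and $pq^2$ for
$r=(0,1,0)^T$. The eigenvalues are distinct, so
$qP_1P_2P_3+pQ_1Q_2Q_3=0$, that is,
\begin{equation}
\boxed{(n-2)\,P_1P_2P_3+\sqrt2\,(n+1)\,Q_1Q_2Q_3=0.}
\label{rule}
\end{equation}
Together with (\ref{chi}) and (\ref{PQ}), this is an exact relation among
$\theta_{12},\theta_{13},\theta_{23}$ and $\delta$ that contains no masses. For
real $U$, with the signs of the rows as above, the case $n=4$ reads
\begin{equation}
\prod_{i=1}^3(2U_{ei}-U_{\mu i}-U_{\tau i})
=-10\prod_{i=1}^3(U_{ei}+U_{\mu i}+U_{\tau i}).
\end{equation}
For $n=5$ the factor $10$ becomes $8$.

A second relation follows from $3M_{12}=\sum_i\lambda_iP_iQ_i=0$ and
$\sum_iP_iQ_i=0$. It holds for every $n$ provided $P_2Q_2\neq0$:
\begin{equation}
\boxed{R\equiv\frac{\lambda_2-\lambda_1}{\lambda_3-\lambda_1}
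=-\frac{P_3Q_3}{P_2Q_2}.}
\label{ratio}
\end{equation}
With $d=\lambda_3-\lambda_1$ we have $\Delta m^2_{31}=d(d+2\lambda_1)$ and
$\Delta m^2_{21}=Rd(Rd+2\lambda_1)$. Therefore
\begin{equation}
d^2=\frac{\Delta m^2_{31}-\Delta m^2_{21}/R}{1-R},\qquad
\lambda_1=\frac{\Delta m^2_{31}-d^2}{2d},
\label{mass}
\end{equation}
and oscillation data alone fix the absolute masses.

Equation (\ref{ratio}) also fixes the ordering. Suppose that
\begin{equation}
0.28\le s_{12}^2\le0.315,\qquad 0.02046\le s_{13}^2\le0.02376,\qquad
|\chi|\le0.1 .
\label{box}
\end{equation}
For a real mass matrix the last condition follows from (\ref{psi}) and the
$3\sigma$ range of $\theta_{23}$. In this region $P_3>0$, $Q_3>0$, $A<1.4153$ and
$B>0.966$, so that
\begin{align}
-P_2&>0.995\times0.8276-1.4153\times0.5613>0.029,\nonumber\\
Q_2&>0.966\times0.529+\sqrt2\times0.995\times0.8276>1.67 .
\end{align}
Since $\sqrt2P_3+Q_3=3s_{13}$, we also have
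$P_3Q_3\le9s_{13}^2/(4\sqrt2)<0.038$. Hence $0<R<0.8$, and $\lambda_2$ lies
strictly between $\lambda_1$ and $\lambda_3$. As $|\lambda_2|>|\lambda_1|$, this
requires
\begin{equation}
|\lambda_1|<\lambda_2<\lambda_3 .
\label{order}
\end{equation}
Thus \emph{in the region (\ref{box}) the ordering is normal, whatever the values
of $a,b,c,w$ and $n$}.

\subsection{Explicit solution}
Let $t>0$ and define
\begin{equation}
\kappa=\frac{b-a}{\lambda_3-a},\qquad \epsilon=\frac{p}{\lambda_3-a},\qquad
\rho_i=\frac{\lambda_i-a}{\lambda_3-a},\qquad u=\frac{t}{1-\kappa}.
\end{equation}
The first two rows of the eigenvalue equation are
\begin{equation}
(\lambda_i-a)V_{1i}=pV_{3i},\qquad(\lambda_i-b)V_{2i}=qV_{3i}.
\label{eig}
\end{equation}
The third column of $V$ is therefore proportional to $(\epsilon,\epsilon u,1)$.
The conditions $e_3=s_{13}$ and $f_3/h_3=-\tan\chi$ give $\epsilon>0$ for
$\kappa<1$, and
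\begin{equation}
\epsilon^2=\frac{3s_{13}^2}{(\sqrt2+u)^2-3s_{13}^2(1+u^2)},\qquad
\tan\chi=\frac{\epsilon\,(1-\sqrt2u)}{\sqrt3}.
\label{sol1}
\end{equation}
The third row of the eigenvalue equation gives
$(c-a)/(\lambda_3-a)=1-\epsilon^2(1+tu)$. The trace and determinant of $M-a$ then
yield
\begin{equation}
\rho_1+\rho_2=\kappa-\epsilon^2(1+tu),\qquad\rho_1\rho_2=-\kappa\epsilon^2 .
\label{sol2}
\end{equation}
Finally, the first equation of (\ref{eig}) with $i=2$ is $P_2=Kh_2$, where
$K=\sqrt3\,\epsilon/\rho_2$ and
$h_2=c_{12}\sin\chi-s_{12}s_{13}\cos\chi$. Solving it for the solar angle,
\begin{equation}
\tan\theta_{12}=\frac{\cos\chi+K\sin\chi}{A+Ks_{13}\cos\chi}.
\label{sol3}
\end{equation}
For given $n$ and $\theta_{13}$, equations (\ref{sol1})--(\ref{sol3}) express
$\theta_{12}$, $\chi$ and $R=(\rho_2-\rho_1)/(1-\rho_1)$ through the single
number $\kappa$. No expansion in $w$ has been made.

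With two right handed neutrinos $a=0$, and $\kappa$ is fixed by
\begin{equation}
\frac{\rho_2^2-\rho_1^2}{1-\rho_1^2}=\frac{\Delta m^2_{21}}{\Delta m^2_{31}} .
\label{fix}
\end{equation}
The eigenvalues of $M$ strictly interlace $a$ and $b$ when $pq\neq0$. Together
with (\ref{order}) this gives $\lambda_1<0<\lambda_2<b<\lambda_3$, so that
$0<\kappa<1$. The relative signs of the masses are thus predicted to be $(-++)$,
a pattern not among those examined in \cite{borah}.

\section{Flavor Symmetry Explanation of $m^{II}_{LL}$}
\label{flav}
We now construct a supersymmetric $S_4$ model that gives (\ref{typeI}) with $a=0$
and (\ref{typeII}) with $n=5$ or $4$. The methods are standard: driving fields
\cite{af}, charged lepton masses from powers of one flavon \cite{lin}, and $U(1)$
shaping symmetries \cite{kl}.

We view $S_4$ as the rotation group of the cube. Two triplets $X,Y$ combine into
$X\cdot Y\sim\bm1$, $X\times Y\sim\bm3$,
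\begin{equation}
X*Y=(X_2Y_3+X_3Y_2,\;X_3Y_1+X_1Y_3,\;X_1Y_2+X_2Y_1)\sim\bm3',
\end{equation}
and the doublet $(XY)_{\bm2}$, which is the traceless part of
$(X_1Y_1,X_2Y_2,X_3Y_3)$. The lepton doublets $L$ and four flavons
$\phi,\zeta,\eta,\phi_l$ are triplets. Each flavon has unit charge under its own
$U(1)$, and lepton number is a further symmetry. The other neutrino sector fields
are listed in table \ref{fields}. Matter fields have $R$ charge 1, the driving
fields and $\bar\Delta$ have $R$ charge 2, and the rest have $R$ charge 0.

\begin{table}
\caption{Neutrino sector for $n=5$. The $F_i$ have the gauge charges of $L$, and
their partners $\bar F_i$ have opposite charges. The Higgs doublets are neutral
under these symmetries.}
\label{fields}
\begin{tabular}{|c|cccccccccc|}
\hline
 &$L$&$\nu^c_1$&$\nu^c_2$&$F_1$&$F_2$&$\Delta$&$\bar\Delta$&$\sigma_1$&$\sigma_2$&$\sigma_3$\\ \hline
$S_4$&$\bm3$&$\bm1$&$\bm1'$&$\bm2$&$\bm2$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$\\
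$U(1)_\phi$&0&0&$-1$&0&0&0&0&0&2&0\\
$U(1)_\zeta$&0&0&$-1$&0&1&$-1$&0&0&2&1\\
$U(1)_\eta$&0&$-1$&0&1&0&$-1$&0&2&0&1\\
Lepton number&1&$-1$&$-1$&1&1&$-2$&0&2&2&2\\ \hline
\end{tabular}
\end{table}

\subsection{Vacuum alignment and type I term}
Two doublet and four singlet driving fields impose
\begin{equation}
(\phi\phi)_{\bm2}=(\zeta\zeta)_{\bm2}=0,\qquad \eta\cdot\phi=\eta\cdot\zeta=0,
\qquad\phi_l\cdot\phi=\phi_l\cdot\phi_l=0 .
\end{equation}
The first two conditions put $\phi$ and $\zeta$ on body diagonals of the cube. We
choose the vacuum in which these are different diagonals. All such pairs are
related by $S_4$, and up to that equivalence
\begin{equation}
\phi\propto(1,1,1),\quad\zeta\propto(-1,1,1),\quad\eta\propto(0,1,-1),\quad
\phi_l\propto(1,\omega^2,\omega),
\end{equation}
with $\omega=e^{2\pi i/3}$.

Let $\tau^c,\mu^c,e^c\sim\bm1,\bm1',\bm1$ have $U(1)_{\phi_l}$ charges
$-1,-2,-3$. They couple to $L\cdot\phi_l$, $L\cdot(\phi_l*\phi_l)$ and
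$\sum_kL_k\phi_{l,k}^3$ respectively. The charged lepton doublets of definite
mass are then
\begin{equation}
l_e=\frac{L_1+L_2+L_3}{\sqrt3},\quad
l_\mu=\frac{L_1+\omega L_2+\omega^2L_3}{\sqrt3},\quad
l_\tau=\frac{L_1+\omega^2L_2+\omega L_3}{\sqrt3},
\end{equation}
so that
\begin{equation}
\sqrt3L_1=l_e+l_\mu+l_\tau,\quad\sqrt3(L_2+L_3)=2l_e-l_\mu-l_\tau,\quad
i(L_2-L_3)=l_\mu-l_\tau .
\label{basis}
\end{equation}
Omitting dimensionless couplings, the type I superpotential is
\begin{equation}
W_I=\frac{L\cdot\eta}{\Lambda}\,\nu^c_1H_u
+\frac{L\cdot(\phi*\zeta)}{\Lambda^2}\,\nu^c_2H_u
+\sigma_1\nu^c_1\nu^c_1+\sigma_2\nu^c_2\nu^c_2 .
\end{equation}
The flavons and the $\sigma_i$ have no negative charges, so holomorphy forbids
further insertions. The only candidate for a $\nu^c_1\nu^c_2$ mass is
$\sigma_3\phi$, which is not an $S_4$ singlet. Since
$\phi*\zeta\propto(1,0,0)$, equation (\ref{basis}) shows that $\nu^c_1$ couples
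along $v_3$ and $\nu^c_2$ along $v_2$. This gives (\ref{typeI}) with $a=0$.

\subsection{Type II term}
The renormalizable couplings of the messengers and triplets are
\begin{equation}
W_{II}=\bar F_1\left[M_1F_1+(L\eta)_{\bm2}\right]
+\bar F_2\left[M_2F_2+(L\zeta)_{\bm2}\right]
+F_1F_2\Delta+\bar\Delta\,(\sigma_3\Delta+H_uH_u).
\end{equation}
The last term induces $v_L\sim\langle H_u\rangle^2/\langle\sigma_3\rangle$.
Integrating out the messengers leaves $\Delta/(M_1M_2)$ times
\begin{align}
(L\eta)_{\bm2}\cdot(L\zeta)_{\bm2}
&=\sum_kL_k^2\eta_k\zeta_k-\tfrac13(L\cdot\eta)(L\cdot\zeta)\nonumber\\
&\propto(L_2-L_3)(L_1+2L_2+2L_3)\;\propto\;(l_\mu-l_\tau)(5l_e-l_\mu-l_\tau).
\end{align}
Thus $n=5$ is an $S_4$ Clebsch--Gordan coefficient. Other contractions arise only
from contact terms, which are suppressed by $M_1M_2/\Lambda^2$.

The value $n=4$ needs four more flavon triplets $\Phi_k$. Each is fixed by a
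renormalizable term $D_k\cdot(\mu_k\Phi_k-X_k)$, with $D_k$ a driving field and
$X_k$ the bilinear shown here:
\begin{align}
\Phi_1&\propto\phi\times\eta\propto(-2,1,1), &
\Phi_2&\propto\Phi_1*\Phi_1\propto(1,-2,-2),\nonumber\\
\Phi_3&\propto\phi*\Phi_2\propto(4,1,1), &
\Phi_4&\propto\phi*\Phi_3\propto(2,5,5).
\end{align}
Their $(U(1)_\phi,U(1)_\eta)$ charges are $(1,1)$, $(2,2)$, $(3,2)$ and $(4,2)$,
which allow no other bilinears in these terms. We replace the doublet messengers
by singlets $F_1\sim\bm1$ and $F_2\sim\bm1'$, coupled to $L\cdot\eta$ and
$L\cdot\Phi_4$. We also take $\Delta,\sigma_3\sim\bm1'$, with the charges
required by $W_{II}$. By (\ref{basis}) the resulting operator is
\begin{equation}
(L\cdot\eta)(L\cdot\Phi_4)\propto(l_\mu-l_\tau)(4l_e-l_\mu-l_\tau).
\end{equation}
This construction is less economical than the one for $n=5$.

In both versions, real couplings with $\langle\eta\rangle$ imaginary and
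$\langle\phi\rangle,\langle\zeta\rangle,\langle\sigma_i\rangle$ real give real
$b,c,w$. For $n=5$, a general phase of $\langle\eta\rangle$ gives the extension
by $\psi$, because $c\propto\eta^2$ and $w\propto\eta$. The driving terms do not
fix the sizes or phases of the vevs, so these are assumptions about the vacuum.

\section{Numerical Analysis and Results}
\label{num}
All numbers below are evaluations of the formulas of section \ref{dev}. Unless
stated otherwise, $\theta_{13}$ and the two splittings take their central values
in (\ref{data}).

We begin with the earlier textures. For $n=2$, equation (\ref{tm}) gives
$s_{12}^2=0.3409$, far outside the $3\sigma$ range. For $n=-1$ it gives $0.3183$,
which is $2.6\sigma$ too high. In the latter case $P_3=0$, so
$\sin\chi=-\sqrt2\tan\theta_{13}$. Real parameters then give $s_{23}^2=0.29$ or
$0.71$ for any mass spectrum, which excludes the solution of \cite{borah}.
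Complex parameters can repair $\theta_{23}$, but they require
$|\cos\delta|\lesssim0.4$ and leave $\theta_{12}$ unchanged.

Next we leave $n$ and $a$ free and insert the central values of all three angles,
with $\delta=\pi$. Then $\chi=0.04607$ and
\begin{equation}
\bm P=(1.7117,\,-0.06739,\,0.25587),\qquad\bm Q=(0.05547,\,1.7291,\,0.08433).
\end{equation}
Equations (\ref{rule})--(\ref{mass}) give $n=3.9$, $R=0.185$ and
$\lambda_1=-0.8$ meV, and so $a=\sum_i\lambda_iP_i^2/3=0.4$ meV. The central
values thus point to $n\simeq4$ and to $a\simeq0$.

We therefore set $a=0$ and $n=4$ or $5$, which leaves three real parameters. For
$0<\kappa<1$ one has $\epsilon^2(1+tu)<0.03$. Since $\rho_2<\kappa$, equation
(\ref{sol2}) gives $-0.03<\rho_1<0$ and $\rho_2>\kappa-0.03$. Any root of
(\ref{fix}) then lies in $0.17<\kappa<0.21$. The left side of (\ref{fix}) is
increasing there, so the root is unique. Only the sign of $w$ remains free. One
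sign gives $\delta=0$ and the lower octant, which the data disfavor at more than
$3\sigma$ \cite{fit}. The other gives the results in table \ref{main}.

\begin{table}
\caption{The three-parameter solutions. Here $w$ is the signed coefficient in
(\ref{typeII}). Pulls with respect to (\ref{data}) are in parentheses.}
\label{main}
\begin{tabular}{|c|c|c|}
\hline
 &$n=4$&$n=5$\\ \hline
$\kappa,\ \epsilon$&$0.17536,\ 0.14839$&$0.17595,\ 0.14140$\\
$\rho_1,\ \rho_2$&$-0.02226,\ 0.17346$&$-0.02031,\ 0.17323$\\
$\tan\chi$&$0.04412$&$0.03210$\\
$x=y,\ z,\ w$ (meV)&$2.927,\ 24.431,\ -1.287$&$2.937,\ 24.459,\ -1.022$\\ \hline
$\sin^2\theta_{12}$&$0.3036\ (+0.05\sigma)$&$0.2979\ (-0.96\sigma)$\\
$\sin^2\theta_{23}$&$0.5440\ (-0.08\sigma)$&$0.5321\ (-0.58\sigma)$\\
$\delta$&$\pi\ (-0.73\sigma)$&$\pi\ (-0.73\sigma)$\\
Sum of squared pulls&$0.5$&$1.8$\\ \hline
$m_1,\ m_2,\ m_3$ (meV)&$1.11,\ 8.69,\ 50.07$&$1.02,\ 8.67,\ 50.07$\\
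$\sum_im_i$ (meV)&$59.9$&$59.8$\\
$m_{ee}=|x|$ (meV)&$2.93$&$2.94$\\ \hline
\end{tabular}
\end{table}

As a direct check, the $n=4$ matrix is
\begin{equation}
m_{LL}=\begin{pmatrix}2.927&-2.221&8.075\\-2.221&29.932&-21.504\\
8.075&-21.504&24.784\end{pmatrix}{\rm meV}.
\end{equation}
It has the eigenvector $(-0.1487,0.7294,-0.6678)$ with eigenvalue $50.07$ meV,
and the eigenvector $(0.5448,0.6240,0.5602)$ with eigenvalue $8.69$ meV. These
reproduce the table. The errors on the three inputs shift $s_{12}^2$ and
$s_{23}^2$ by less than $0.001$, and $m_1$ by about $0.03$ meV.

If $\psi$ is freed, the masses and $\theta_{12}$ are unchanged, and
(\ref{chi}) becomes
\begin{equation}
\cot2\theta_{23}=0.088\cos\delta\quad(n=4),\qquad
\cot2\theta_{23}=0.064\cos\delta\quad(n=5).
\label{atm}
\end{equation}
The corresponding coefficients are $-0.46$ for TM$_1$ and $0.22$ for TM$_2$.

The agreement does not depend on $a=0$. Table \ref{family} shows $n=4$ with the
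general type I term, which has the same four real parameters as \cite{borah}. As
$\theta_{12}$ crosses its $2\sigma$ range, $s_{23}^2$ hardly moves and the
spectrum stays hierarchical.

\begin{table}
\caption{Solutions for $n=4$ and $\delta=\pi$ with $a$ free. Masses are in meV.}
\label{family}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\kappa$&$\sin^2\theta_{12}$&$\sin^2\theta_{23}$&$R$&$\lambda_1$&$\sum_im_i$\\ \hline
0.12&0.2918&0.547&0.138&$+2.3$&61.4\\
0.15&0.2991&0.546&0.167&$+0.3$&59.0\\
0.21&0.3081&0.542&0.225&$-2.8$&62.1\\
0.30&0.3150&0.535&0.312&$-6.9$&68.4\\ \hline
\end{tabular}
\end{table}

The mass sums in table \ref{main} are about 1 meV above the minimum of $58.7$ meV
allowed by oscillations. DESI \cite{desi} quotes $95\%$ limits of $64.2$ meV and,
with newer data, $59.2$ meV in $\Lambda$CDM, relaxing to $166$ meV for evolving
dark energy. Our values lie just above the second of these limits, as does almost
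any spectrum allowed by oscillations.

In the model, $|w|\sim v_L\langle\eta\rangle\langle\zeta\rangle/(M_1M_2)$ for
$n=5$. Vevs of about $0.03M_i$ correspond to $v_L\sim1$ eV and a triplet mass of
order $10^{13}$ GeV. We have neglected corrections to the kinetic terms, which
are then of order $10^{-3}$. We have also neglected renormalization group
running, which is small for a hierarchical spectrum at low $\tan\beta$.

\section{Conclusion}
\label{conc}
We have solved TBM type I plus $\mu$--$\tau$ antisymmetric type II seesaw in
closed form. Every real texture obeys the mixing sum rule (\ref{rule}) and the
mass relation (\ref{ratio}), and in the region (\ref{box}) the ordering must be
normal. The textures used earlier are the two trimaximal limits of this family.
The textures $n=4$ and $n=5$ use one parameter fewer than \cite{borah} and put
all six oscillation parameters within $1\sigma$ of (\ref{data}). No TM$_1$ or
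TM$_2$ model can do this, whatever its number of parameters.

The results have some limitations. The reality of $w^2/(bc)$ and of $a/b$ is
assumed, and the solar prediction depends on it. The value of $n$, and hence the
messenger sector, was chosen in view of the data. The pulls use one-dimensional
errors from a single global fit, in which the lower octant is disfavored only
slightly beyond $1\sigma$. We have not refitted the three-parameter models of
\cite{shang}, and so make no statistical comparison with them.

The predictions can be tested soon. The two solutions differ by $0.006$ in
$\sin^2\theta_{12}$ and lie $0.015$ and $0.020$ below the TM$_1$ value, which is
within the reach of further JUNO data. Long baseline experiments can test
(\ref{atm}): a lower octant $\theta_{23}$ together with $\cos\delta<0$ would
exclude both solutions. So would inverted ordering, or a neutrinoless double beta
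decay signal with $m_{ee}$ well above 3 meV.

\end{document}
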